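# A short proof of the classification of calibrated modules by skew shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreducible calibrated modules of the affine Hecke algebra of type A are indexed by placed skew shapes and are given by Young's seminormal formulas. We prove this theorem of Cherednik and Ram from the defining relations, using only linear algebra. The braid relation follows from a two-line identity. Completeness follows from a short argument showing that one weight determines the module.

## 1. The theorem

Let $K$ be a field, let $q\in K^\times$ satisfy $q^4\ne1$, and put $z=q-q^{-1}$. The affine Hecke algebra $H$ is generated by $T_1,\dots,T_{n-1}$ and commuting invertible elements $x_1,\dots,x_n$, subject to

$$T_i^2=zT_i+1,\tag{1}$$

$$T_iT_j=T_jT_i\qquad(|i-j|>1),\tag{2}$$

$$T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\tag{3}$$

$$x_iT_i=T_ix_{i+1}-zx_{i+1},\qquad x_{i+1}T_i=T_ix_i+zx_{i+1},\qquad x_jT_i=T_ix_j\quad(j\ne i,i+1).\tag{4}$$

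This is the Bernstein presentation used in [R1]. The relation stated there for an arbitrary monomial in the $x_j$ follows from (4) by the twisted Leibniz rule.

For a module $M$ and $t\in(K^\times)^n$, put
$$M_t=\{m\in M: x_jm=t_jm\text{ for all }j\}.$$
We call $t$ a *weight* if $M_t\ne0$, and we call $M$ *calibrated* if $M=\bigoplus_tM_t$. Any subspace of a calibrated module that is stable under the $x_j$ is spanned by weight vectors.

A *placed skew shape* $D$ is a finite collection of *pages* $(\gamma,\lambda/\mu)$ with $n$ boxes in total. Each $\lambda/\mu$ is a skew Young diagram, and the scalars $\gamma\in K^\times$ lie in distinct cosets of $q^{2\mathbb Z}$. The box in row $r$ and column $c$ of a page has *label* $\gamma q^{2(c-r)}$. This is the "book" description of [R1, §2], where the label is written $q^{2\cdot\text{content}}$.

Two shapes are *equivalent* if there is a label-preserving bijection between their boxes that maps each connected component onto a connected component by a translation. Here components are connected through shared edges. This identification is implicit in [R1] and explicit in [P]. It is necessary: on a given page, $(1)/\varnothing$ and $(2,2)/(2,1)$ give the same module.

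A *standard tableau* $L$ fills $D$ bijectively with $1,\dots,n$ so that each entry is smaller than the entries immediately to its right and immediately below it. Write $L(i)$ for the box containing $i$, and $s_iL$ for the filling with $i$ and $i+1$ exchanged. Let $t(L)$ be the sequence of labels of $L(1),\dots,L(n)$. For $a\ne b$ in $K^\times$, put

$$\alpha(a,b)=\frac{z}{1-a/b}.$$

**Theorem 1** ([R1, Theorem 4.1], where $K=\mathbb C$). *Suppose that $q$ is not a root of unity. Let $V_D$ have a basis $v_L$ indexed by the standard tableaux of shape $D$. With $t=t(L)$, set*

$$x_jv_L=t_jv_L,\qquad T_iv_L=\alpha(t_i,t_{i+1})\,v_L+\bigl(q^{-1}+\alpha(t_i,t_{i+1})\bigr)v_{s_iL},$$

*where $v_{s_iL}=0$ if $s_iL$ is not standard.*

*(a) These formulas make $V_D$ an irreducible calibrated $H$-module.*

*(b) $V_D\cong V_{D'}$ if and only if $D$ and $D'$ are equivalent.*

*(c) Every irreducible calibrated $H$-module is isomorphic to some $V_D$.*

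## 2. Earlier proofs and what is new

Parts of Theorem 1 were stated by Cherednik [Ch]. The main proofs known to me are the following.

- Ram [R1] checks (3) by multiplying matrices of sizes 1, 2, 3 and 6. His proof of (c) uses intertwining operators, their braid relations, rewriting of non-reduced words, and a theorem of Björner and Wachs.
- Ram [R2] treats all root systems and all complex $q\neq0$ with $q^4\ne1$. He proves the braid relations for the intertwiners by comparing weight vectors in generic principal series modules. This requires the basis theorem for $H$.
- Kleshchev and Ram [KR] give the shortest argument I know, for the analogous theorem about Khovanov–Lauda–Rouquier algebras. It uses rewriting of non-reduced words by braid moves and the linear independence of irreducible characters. To deduce Theorem 1, one also needs the isomorphism of Brundan–Kleshchev and Rouquier [BK, Ro].

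For related classifications, see [OV, Ru, SV, P].

The contribution of this note is a proof that needs none of these tools and quotes no result from representation theory or Coxeter theory. Two arguments make this possible, and I have not seen either used for this theorem.

1. **Existence (Lemma 4).** Relations (1) and (4) alone imply that $\Delta=T_1T_2T_1-T_2T_1T_2$ satisfies $\Delta x_1=x_3\Delta$. Only two coefficients then remain to be compared, and each is the same product on both sides. No cases arise.
2. **Uniqueness (Lemma 3).** In a calibrated module generated by a vector of weight $t$, the $t$-weight space is a line. Applied to a direct sum, this shows that one weight determines an irreducible calibrated module. This replaces Steps 5 and 6 of [R1].

The other ingredients are known, and I include their proofs. Lemmas 1 and 2 condense the local analysis of [OV, R1], and the use of classes of words follows [KR]. Lemma 3 uses the decomposition behind the Markov trace [J], and it isolates an eigenspace of the last variable as in branching theory [GV]. The correspondence between words and shapes goes back to [BJS, §2]. We prove it with the standard particle model of the nil-Temperley–Lieb algebra (see, for example, [BM]).

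Sections 3–5 assume only that $q^4\ne1$.

## 3. The weights of a calibrated module

Regard $t\in(K^\times)^n$ as a word, and let $s_it$ be the word with the letters in places $i$ and $i+1$ exchanged. Call letters $a,b$ *linked* if $b=q^{\pm2}a$. Each letter is linked to exactly two others. The roots of $X^2=zX+1$ are the distinct scalars $q$ and $-q^{-1}$, and the definition of $\alpha$ gives

$$\alpha(a,b)+\alpha(b,a)=z,\qquad \alpha(a,b)=q\iff b=q^2a,\qquad \alpha(a,b)=-q^{-1}\iff b=q^{-2}a.\tag{5}$$

A word is *alternating* if, for every $a$, the subword formed by the letters $a$ and $q^2a$ has no two equal consecutive letters. Equivalently, between any two occurrences of a letter, both letters linked to it occur. In particular, equal letters are at least three places apart.

A *swap* exchanges two adjacent letters that are not linked. It changes none of the subwords above, so it takes alternating words to alternating words. A *class* is an equivalence class of alternating words under swaps.

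**Lemma 1.** *Let the $x_j$ act on a vector space $M=\bigoplus_tM_t$, and let $T_i$ be a linear operator on $M$. Then (4) holds if and only if, for every weight $t$,*

$$t_i\ne t_{i+1}\qquad\text{and}\qquad\bigl(T_i-\alpha(t_i,t_{i+1})\bigr)M_t\subseteq M_{s_it}.$$

*Proof.* Let $0\ne m\in M_t$ and $(a,b)=(t_i,t_{i+1})$. Applied to $m$, the relations (4) say that $y=T_im$ solves the linear system

$$(x_i-b)y=-zb\,m,\qquad (x_{i+1}-a)y=zb\,m,\qquad (x_j-t_j)y=0\quad(j\ne i,i+1).$$

If $a=b$, there is no solution, since $(x_i-b)y$ has zero component in $M_t$. If $a\ne b$, then $\alpha(a,b)m$ is a solution, and the homogeneous system has solution space $M_{s_it}$. ∎

**Lemma 2.** *The set of weights of a calibrated module $M$ is a union of classes.*

*Proof.* If $t$ is a weight and $s_it$ is not, then $T_i$ acts on $M_t$ as the scalar $\alpha(t_i,t_{i+1})$, by Lemma 1. By (1) and (5), the letters $t_i,t_{i+1}$ are then linked. So the set of weights is closed under swaps.

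Suppose that some weight is not alternating. Choose a weight $t$ and places $i<j$ such that $t_i=t_j=a$ and one of the letters linked to $a$ is missing between these places. Make this choice with $j-i$ minimal over all weights. Let $b$ be the other letter linked to $a$.

Lemma 1 gives $j-i\ge2$, and by minimality no $a$ lies between places $i$ and $j$. Both $t_{i+1}$ and $t_{j-1}$ are linked to $a$, since otherwise a swap would bring the two $a$'s closer. Hence $t_{i+1}=t_{j-1}=b$. As no $a$ lies between these places, minimality forces $i+1=j-1$.

Thus $(t_i,t_{i+1},t_{i+2})=(a,b,a)$. By Lemma 1, neither $s_it$ nor $s_{i+1}t$ is a weight. So $T_i$ and $T_{i+1}$ act on $M_t$ as the scalars $\alpha(a,b)$ and $\alpha(b,a)$, which are $q$ and $-q^{-1}$ in some order. But nonzero scalars satisfying (3) are equal, a contradiction. ∎

## 4. One weight determines the module

Let $A_k$ be the subalgebra generated by $T_1,\dots,T_{k-1}$, so that $A_1=K$. With products denoting linear spans, we have

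$$A_{k+1}=A_k+A_kT_kA_k.\tag{6}$$

Indeed, the right side contains the generators, and it is a subalgebra provided that it contains $T_kA_kT_k$. For $k=1$ this follows from (1). For $k>1$, induction and (2) give

$$T_kA_kT_k=A_{k-1}T_k^2+A_{k-1}\,T_kT_{k-1}T_k\,A_{k-1},$$

which lies in the right side of (6) by (1) and (3).

**Lemma 3.** *If $M$ is calibrated and $m\in M_t$, then $Hm\cap M_t=Km$. Consequently, two irreducible calibrated modules with a common weight are isomorphic.*

*Proof.* Put $N_k=A_km$. Moving each $x_j$ to the right by (4) shows that $N_k$ is stable under all the $x_j$. So $N_k$ is spanned by weight vectors, and $N_n=Hm$.

Fix $k<n$. Since $x_{k+1}$ commutes with $A_k$, it acts on $N_k$ as $t_{k+1}$, and the sum $E$ of its other eigenspaces in $M$ is $A_k$-stable. If $u$ is a weight of $N_k$, then $u_k\ne u_{k+1}=t_{k+1}$, so $M_{s_ku}\subseteq E$. Lemma 1 therefore gives $T_kN_k\subseteq N_k+E$. By (6),

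$$N_{k+1}=N_k+A_kT_kN_k\subseteq N_k\oplus E.$$

A vector of weight $t$ in this sum has zero component in $E$. Hence $N_{k+1}\cap M_t=N_k\cap M_t$. Since $N_1=Km$, the first claim follows.

Now let $M,M'$ be irreducible and calibrated, with nonzero vectors $m,m'$ of the same weight. By the first claim, the submodule $N=H(m,m')$ of $M\oplus M'$ contains neither $(m,0)$ nor $(0,m')$. By irreducibility, it meets both summands trivially. The projections $N\to M$ and $N\to M'$ are therefore injective and nonzero, so both are isomorphisms. ∎

## 5. The seminormal formulas

For $a\ne b$, put $\beta(a,b)=0$ if $a,b$ are linked, and $\beta(a,b)=q^{-1}+\alpha(a,b)$ otherwise. For a class $C$, let $V_C$ have basis $v_t$ $(t\in C)$, and set

$$x_jv_t=t_jv_t,\qquad T_iv_t=\alpha(t_i,t_{i+1})\,v_t+\beta(t_i,t_{i+1})\,v_{s_it}.\tag{7}$$

Terms with coefficient zero are omitted, so only words in $C$ occur.

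**Lemma 4.** *The formulas (7) define an $H$-module.*

*Proof.* Relation (4) holds by Lemma 1. Relation (2) holds because $T_i$ reads and changes only places $i$ and $i+1$.

If $t_i,t_{i+1}$ are linked, then (1) holds on $v_t$ by (5). Otherwise $T_i$ preserves the plane spanned by $v_t$ and $v_{s_it}$. Its diagonal entries $\alpha,\alpha'$ there have sum $z$, and its determinant is
$$\alpha\alpha'-(q^{-1}+\alpha)(q^{-1}+\alpha')=-q^{-2}-q^{-1}z=-1.$$
So (1) follows from the Cayley–Hamilton theorem.

It remains to prove (3). To simplify notation, take $i=1$. From (1) and (4) we have $T_j^{-1}=T_j-z$ and $T_jx_j=x_{j+1}T_j^{-1}$. Hence $T_2T_1x_1=x_3T_2^{-1}T_1^{-1}$. Since $T_1$ commutes with $x_3$ and $T_2$ commutes with $x_1$,

$$\begin{aligned}
T_1T_2T_1\,x_1&=x_3\,T_1(T_2-z)T_1^{-1}=x_3\,(T_1T_2T_1-zT_1T_2-z),\\
T_2T_1T_2\,x_1&=x_3\,T_2^{-1}(T_1-z)T_2=x_3\,(T_2T_1T_2-zT_1T_2-z).
\end{aligned}$$

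Subtracting, we find that $\Delta=T_1T_2T_1-T_2T_1T_2$ satisfies

$$\Delta x_1=x_3\Delta.$$

Write $v_t=v_{abc}$, displaying only the first three letters, which are distinct. Then $x_3\Delta v_{abc}=a\,\Delta v_{abc}$. So $\Delta v_{abc}$ involves only words with $a$ in place 3.

Expand either triple product by (7). To bring $a$ to place 3, one factor $T_1$ and then one factor $T_2$ must move it past the other two letters. Together they contribute $\beta(a,b)\beta(a,c)$. The remaining factor acts on the pair $bc$: it acts last in $T_1T_2T_1$ and first in $T_2T_1T_2$. In both products, therefore, the terms with $a$ in place 3 are

$$\beta(a,b)\beta(a,c)\bigl(\alpha(b,c)\,v_{bca}+\beta(b,c)\,v_{cba}\bigr).$$

Hence $\Delta v_{abc}=0$. ∎

**Theorem 2.** *The modules $V_C$ are irreducible and pairwise non-isomorphic, and every irreducible calibrated module is isomorphic to one of them.*

*Proof.* A nonzero submodule of $V_C$ is calibrated, so by Lemma 2 every $t\in C$ is one of its weights. It therefore contains every $v_t$. Different classes give modules with different weights. Finally, an irreducible calibrated module shares a weight with some $V_C$ by Lemma 2, so it is isomorphic to $V_C$ by Lemma 3. ∎

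## 6. Words and tableaux

Assume now that $q$ is not a root of unity.

**Lemma 5.**

*(i) For a standard tableau $L$, the word $t=t(L)$ is alternating and determines the shape of $L$ up to equivalence. The filling $s_iL$ is standard if and only if $t_i,t_{i+1}$ are not linked.*

*(ii) The map $L\mapsto t(L)$ is a bijection from the standard tableaux of shape $D$ onto a class $C(D)$.*

*(iii) Every alternating word equals $t(L)$ for some standard tableau $L$.*

*Proof.* (i) The boxes labelled $a$ or $q^2a$ lie on two adjacent diagonals of one page. The cells of these diagonals form a staircase

$$\dots,\ (r,c),\ (r,c+1),\ (r+1,c+1),\ (r+1,c+2),\ \dots$$

along which the two labels alternate. A skew diagram containing two cells of this staircase contains all the cells between them, and $L$ increases along them. So $t$ is alternating.

Any two boxes sharing an edge are consecutive on such a staircase. Thus $L(k)$ is immediately to the right of $L(j)$ if and only if $j<k$, $t_k=q^2t_j$, and neither letter occurs between places $j$ and $k$. The same holds for "immediately below", with $q^{-2}$ in place of $q^2$. So $t$ determines the labelled connected components up to translation.

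Finally, $s_iL$ fails to be standard exactly when $L(i)$ and $L(i+1)$ share an edge. By the criterion just proved, this happens exactly when $t_i,t_{i+1}$ are linked.

(ii) The map is injective because each diagonal is filled in increasing order. Its image is nonempty, and it is closed under swaps by (i). It remains to connect any two standard tableaux $L\ne L'$ of shape $D$ by swaps.

The entries of $L'$ in the boxes $L(1),\dots,L(n)$ form a permutation with a descent, say at $i$. The boxes $L(i)$ and $L(i+1)$ are ordered oppositely by $L$ and $L'$, so they do not share an edge. Hence $s_iL$ is standard. Replacing $L$ by $s_iL$ removes one inversion from the permutation, and repeating this reaches $L'$.

(iii) Let $t$ be alternating. We build one page for each coset of $q^{2\mathbb Z}$ that contains letters of $t$. Choose $\gamma$ so that these letters have the form $\gamma q^{2d}$ with integers $d\ge1$. Read them in order, interpreting $\gamma q^{2d}$ as the instruction

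> move a bead from site $d-1$ to site $d$.

Site $d$ is filled by the letter $\gamma q^{2d}$ and emptied by the letter $\gamma q^{2d+2}$, and these two letters alternate in $t$. Start with a bead on exactly those sites whose first instruction empties them. Then every instruction moves a bead from an occupied site to an empty one.

Record bead positions $p_1>\dots>p_k\ge0$ as the partition $(p_1+1,\dots,p_k+k)$. Beads never pass one another. Moving the $r$th bead from $d-1$ to $d$ adds the box $(r,d+r)$, whose label is $\gamma q^{2d}$. So the instructions grow a partition $\mu$ into a partition $\lambda$, one box at a time. Take $(\gamma,\lambda/\mu)$ as the page, and write $j$ in the box added by the letter $t_j$. Doing this for every coset gives a standard tableau with word $t$. ∎

**Proof of Theorem 1.** By Lemma 5(i) and (ii), the bijection $v_L\mapsto v_{t(L)}$ turns the formulas of Theorem 1 into the formulas (7) for $V_{C(D)}$. An equivalence of shapes preserves standard tableaux and their words, so equivalent shapes give the same class. By Lemma 5(i), inequivalent shapes give different classes. By Lemma 5(iii), every class arises. Parts (a), (b) and (c) now follow from Theorem 2. ∎
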